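# Probing the inert doublet model using gluon fusion with a mono-Z analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the hierarchical spectrum of the Inert Doublet Model, in which light dark matter $H$ is accompanied by heavy scalars $A$ and $H^\pm$. Earlier LHC studies of this region produce the pair $AH$ only through the Drell-Yan process. We show that they omit its larger source: gluon fusion through a top loop and the spin-0 component of a virtual $Z$. To all orders in QCD, this contribution equals a pseudoscalar Higgs cross section times an elementary kernel proportional to $(m_A^2-m_H^2)^2$. It raises the $AH$ rate above the best existing prediction by a factor of 2 at $m_A=300$ GeV and 3 at 550 GeV. We derive the $Z$ energy spectrum in closed form and estimate the leptonic mono-$Z$ sensitivity from published backgrounds. For an assumed efficiency of 20–30%, adding this channel to the di-fatjet search raises the statistical significance with 3000 fb$^{-1}$ from $3.9\sigma$ to $5.7$–$7.2\sigma$ at 250 GeV, and from $3.3\sigma$ to $4.2$–$5.0\sigma$ at 550 GeV.

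## I. Introduction

The Standard Model (SM) has no dark matter (DM) candidate. The inert doublet model (IDM) [1] supplies one by adding a scalar doublet that is odd under a $\mathbb Z_2$ symmetry. Its lightest state can give the observed relic density when its mass is roughly 55–75 GeV. The other inert scalars may then be several hundred GeV heavier. This hierarchical spectrum is hard to test at the LHC, because the production rates are only a few fb to a few tens of fb.

Bhardwaj, Konar, Mandal and Sadhukhan [2] studied this region with two fatjets, missing transverse energy (MET) and a boosted decision tree. For heavy masses of 250–550 GeV they found $3.3$–$5.9\sigma$ with 3000 fb$^{-1}$, and only one of their seven benchmarks passed $5\sigma$. Ghosh, Konar and Seth [3] extended the analysis to next-to-leading order (NLO) in QCD. Lahiri, Robens and Rolbiecki [4] recast the ATLAS mono-$Z$ search and found sensitivity mainly below $m_A\simeq200$ GeV. A dedicated CMS search reaches $m_A-m_H\simeq90$ GeV for $m_H=70$ GeV [5].

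References [2–4] all produce $AH$ by quark annihilation. This is natural, since the inert scalars have no Yukawa couplings and the Higgs boson does not couple to $AH$. However, the neutral Goldstone boson couples both to the top quark and to $AH$. The second coupling is $(m_A^2-m_H^2)/v$, which is large precisely in the hierarchical region.

The mechanism is known in other models. The $Z$-exchange triangle in $gg\to Ah$ was calculated for supersymmetric Higgs bosons by Plehn, Spira and Zerwas [6], and was studied beyond leading order (LO) in Refs. [7, 8]. It also produces heavy neutrinos, where its equivalence to pseudoscalar production has been used [9]. Our contribution is to show that it controls the neutral signal of the hierarchical IDM, to obtain its rate and spectrum in closed form, and to estimate the gain in reach. We know of no IDM study that includes it.

Sections II–IV fix the model, constraints and benchmarks. In Sec. V we derive the new cross section and list the backgrounds. Section VI gives the spectrum and cut acceptances, and Sec. VII the sensitivity. We conclude in Sec. VIII. All new numbers are hand evaluations of the displayed formulae, and no events were simulated.

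## II. Inert Doublet Model

The doublets are $\Phi_1=(G^+,(v+h+iG^0)/\sqrt2)^T$ and $\Phi_2=(H^+,(H+iA)/\sqrt2)^T$, with $v=246$ GeV. Only $\Phi_2$ is $\mathbb Z_2$-odd. The potential is

$$
V=\mu_1^2|\Phi_1|^2+\mu_2^2|\Phi_2|^2+\lambda_1|\Phi_1|^4+\lambda_2|\Phi_2|^4+\lambda_3|\Phi_1|^2|\Phi_2|^2+\lambda_4|\Phi_1^\dagger\Phi_2|^2+\tfrac{\lambda_5}{2}\big[(\Phi_1^\dagger\Phi_2)^2+\text{h.c.}\big]. \tag{1}
$$

We write $M=m_A$, $m=m_H$ and $\lambda_L=\lambda_3+\lambda_4+\lambda_5$. Expanding Eq. (1) gives

$$
\Delta\equiv M^2-m^2=-\lambda_5v^2,\qquad V\supset-\frac{\Delta}{v}\,G^0AH . \tag{2}
$$

With $g_Z=2m_Z/v$, the $ZAH$ vertex is $\frac12g_Z(p_A-p_H)^\mu$ up to a phase, for outgoing momenta. Quarks couple to the $Z$ with strength $g_Z$ through

$$
J^\mu=\sum_q\bar q\gamma^\mu\big(T_3^qP_L-e_q\sin^2\theta_W\big)q. \tag{3}
$$

## III. Constraints on the Inert Doublet Model

*Theoretical and collider constraints.* For light DM, perturbative unitarity limits the heavy masses to about 700 GeV, and the $T$ parameter requires $m_{H^\pm}\simeq m_A$ [2]. Hence $A\to ZH$ has a branching ratio close to one. The charged scalar also lowers the $h\to\gamma\gamma$ rate by about 10%, which is an important indirect test of this region [10]. The search considered here is a direct and independent one.

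*Astrophysical constraints.* Direct detection requires a very small $\lambda_L$. The present limit [11] is much stronger than the one used in Ref. [2], and loop corrections are important in interpreting it [12]. We do not refit the DM parameters, because the rate derived below depends only on $M$ and $m$.

## IV. Possible searches and benchmarking

To allow a direct comparison we keep the benchmark points BP1–BP7 of Refs. [2, 3]. They have $m=53.71$ GeV and the values of $M$ listed in Table II. In all of them $m_{H^\pm}>M$, so $A\to ZH$ is the only tree-level two-body decay of $A$.

The process $pp\to AH\to ZHH$ gives one $Z$ and MET. A hadronic $Z$ contributes to the fatjet selection of Ref. [2]. A leptonic $Z$ is removed by the lepton veto of that selection, and therefore provides an independent sample.

## V. Collider analysis

### A. Signal topology

*Separation by spin.* Consider $pp\to AH+X$, where $X$ is any QCD final state. At lowest electroweak order, and at any order in QCD, the pair comes from a single virtual $Z$ of momentum $q=p_A+p_H$, with $q^2=Q^2$. The unitary-gauge propagator splits as

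$$
\frac{-g_{\mu\nu}+q_\mu q_\nu/m_Z^2}{Q^2-m_Z^2}
=-\frac{g_{\mu\nu}-q_\mu q_\nu/Q^2}{Q^2-m_Z^2}+\frac{q_\mu q_\nu}{m_Z^2Q^2}. \tag{4}
$$

In the rest frame of the pair, $p_A-p_H=(\Delta/Q,\,2\vec p_A)$. The first term of Eq. (4) therefore gives an amplitude linear in $\vec p_A$. The second gives an amplitude independent of the direction of $\vec p_A$. Their interference vanishes when that direction is integrated over at fixed $q$ and $X$. Thus

$$
\sigma(pp\to AH+X)=\sigma_1+\sigma_0, \tag{5}
$$

and both terms are non-negative. The spin-1 term $\sigma_1$ contains the Drell-Yan rate $\sigma_{\rm DY}$ of Refs. [2–4]. The spin-0 term $\sigma_0$ vanishes for massless quarks and is absent from those calculations.

*The spin-0 term.* The vector part of Eq. (3) is conserved. The gluonic anomaly of the axial part cancels, because $\sum_qT_3^q=0$. Hence, to all orders in QCD,

$$
\partial_\mu J^\mu=-\tfrac12\mathcal O,\qquad \mathcal O=\sum_q2T_3^q\,m_q\,\bar q\,i\gamma_5q . \tag{6}
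$$

Introduce an auxiliary pseudoscalar $P$ of mass $Q$, with interaction $-P\mathcal O/v$. It has a top Yukawa coupling of SM strength, and its production amplitude is $\mathcal M_P=\langle X|\mathcal O|pp\rangle/v$ up to a phase. Using Eqs. (4) and (6), together with $q\cdot(p_A-p_H)=\Delta$, we find

$$
|\mathcal M_0|=\frac{g_Z^2}{m_Z^2Q^2}\cdot\frac{|\langle X|\mathcal O|pp\rangle|}{2}\cdot\frac{\Delta}{2}
=|\mathcal M_P|\,\frac{\Delta}{vQ^2}. \tag{7}
$$

The Landau gauge provides a check. There the $Z$ propagator is transverse, and exchange of a massless $G^0$ with the vertex of Eq. (2) gives Eq. (7) directly.

The phase space of the pair is $(dQ^2/2\pi)\,\sqrt{\mathcal K}/(8\pi Q^2)$, where

$$
\mathcal K=\big[Q^2-(M+m)^2\big]\big[Q^2-(M-m)^2\big].
$$

We obtain our central relation,

$$
\boxed{\;\frac{d\sigma_0}{dQ^2}=\frac{(M^2-m^2)^2\sqrt{\mathcal K}}{16\pi^2v^2Q^6}\;\sigma_P(Q)\;} \tag{8}
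$$

where $\sigma_P(Q)$ is the hadronic cross section for $P$. The same relation holds differentially in the pair momentum and in the accompanying radiation. It does not involve $\lambda_L$, $\lambda_2$ or $m_{H^\pm}$.

Gluon fusion through the top loop dominates $\sigma_P$, so from now on we write $\sigma_0=\sigma_{gg}$. Inserting the LO pseudoscalar cross section [13] gives

$$
\hat\sigma(gg\to AH)=\frac{\alpha_s^2\,\Delta^2\sqrt{\mathcal K}}{4096\,\pi^3v^4Q^4}\left|\frac{f(\tau)}{\tau}\right|^2,\qquad\tau=\frac{Q^2}{4m_t^2}. \tag{9}
$$

Above the top threshold, $f=-\frac14\big[\ln\frac{1+\beta}{1-\beta}-i\pi\big]^2$ with $\beta=\sqrt{1-1/\tau}$.

*Size of the effect.* We take the 13 TeV cross sections $\sigma_S$ of a heavy SM-like scalar [14] and rescale them by the ratio of top-loop form factors [13]:

$$
\sigma_P\simeq R\,\sigma_S,\qquad R=\frac{|\tau f|^2}{|\tau+(\tau-1)f|^2}. \tag{10}
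$$

This step assumes equal QCD $K$-factors for the scalar and the pseudoscalar. They are similar but not identical, especially near the top threshold. We allow a 20% uncertainty on the resulting rates.

| $Q$ (GeV) | 350 | 400 | 450 | 500 | 600 | 700 | 800 | 1000 |
|---|---|---|---|---|---|---|---|---|
| $\sigma_S$ (pb) | 10 | 9.5 | 6.77 | 4.54 | 2.01 | 0.92 | 0.45 | 0.123 |
| $R$ | 5.45 | 2.96 | 2.25 | 1.92 | 1.60 | 1.46 | 1.37 | 1.28 |
| $C=Q^6\sigma_P$ (fb TeV$^6$) | 100 | 115 | 126 | 136 | 150 | 158 | 162 | 158 |

**Table I.** Inputs at 13 TeV, with $m_t=172.5$ GeV.

Other calculations indicate that these inputs are not overestimates. The N$^3$LO heavy-top values of Ref. [15], 3.16 and 1.71 pb at 400 and 500 GeV, become 10.3 and 5.0 pb when the LO top-mass dependence is restored. At 14 TeV, Ref. [16] gives 10.46 and 2.24 pb at 400 and 600 GeV.

The combination $C$ varies slowly, which allows Eq. (8) to be integrated. Define

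$$
Q_0=M+m,\qquad z=\frac{Q_0^2}{Q^2},\qquad \rho=\frac{(M-m)^2}{Q_0^2},\qquad D(z)=(1-z)(1-\rho z).
$$

Then $\sqrt{\mathcal K}=Q^2\sqrt D$, and for constant $C$

$$
\sigma_{gg}=\frac{(M-m)^2}{16\pi^2v^2}\,\frac{C}{Q_0^6}\,I(\rho),\qquad
I(\rho)=\int_0^1dz\,z^3\sqrt D=\frac{32}{315}\,{}_2F_1\!\left(-\tfrac12,4;\tfrac{11}{2};\rho\right). \tag{11}
$$

We evaluate $C$ at threshold. This underestimates the integral, because $C$ stays above its threshold value up to 1 TeV, and less than 5% of the weight lies beyond. For BP1 the threshold is below the range of Table I. There we keep only $Q>350$ GeV, that is $z<0.772$.

| | BP1 | BP2 | BP3 | BP4 | BP5 | BP6 | BP7 |
|---|---|---|---|---|---|---|---|
| $M$ (GeV) | 253.9 | 302.9 | 347.4 | 395.1 | 442.4 | 500.7 | 549.6 |
| $C$ (fb TeV$^6$) | 100 | 102 | 115 | 126 | 135 | 144 | 150 |
| $100\,I$ | 4.67 | 8.14 | 7.91 | 7.70 | 7.53 | 7.34 | 7.20 |
| $\sigma_{gg}$ (fb) | **23.1** | **26.2** | **19.7** | **14.5** | **10.8** | **7.6** | **5.8** |
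| $\sigma_{\rm DY}$ (fb) | 46.6 | 25.3 | 15.5 | 9.7 | 6.3 | 3.9 | 2.7 |
| $1+\sigma_{gg}/\sigma_{\rm DY}$ | 1.5 | 2.0 | 2.3 | 2.5 | 2.7 | 2.9 | 3.1 |

**Table II.** The new contribution at 13 TeV and the NLO Drell-Yan rate of Ref. [3] at 14 TeV. The difference in energy makes the last row conservative.

Gluon fusion overtakes Drell-Yan production near $M=300$ GeV. At BP6 and BP7 it also matches or exceeds $pp\to H^\pm H$, which has 7.2 and 5.0 fb and is the largest heavy-scalar channel in Ref. [3]. The dependence on the DM mass is moderate. Raising $m$ to 72 GeV lowers $\sigma_{gg}$ to 14.6 fb at BP3 and 4.8 fb at BP7.

*Width of $A$.* In the rest frame of $A$, the $Z$ has

$$
E_*=\frac{M^2+m_Z^2-m^2}{2M},\qquad p_*=\sqrt{E_*^2-m_Z^2}.
$$

The width is $\Gamma_A=p_*^3/(2\pi v^2)$, so $\Gamma_A/M$ rises from 1% at BP1 to 9% at BP7. We use the narrow-width approximation below.

The off-shell result is nevertheless simple. At $\lambda_L=0$, the one-loop process $gg\to Z(k)H(p_1)H(p_2)$ proceeds only through a virtual $Z$ or $G^0$. The spin-1 part vanishes for two on-shell gluons by the Landau–Yang theorem. The $G^0AH$ and $ZAH$ vertices then give

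$$
\frac{d\sigma}{dQ^2}=\frac{\sigma_P(Q)}{2\pi Q^4}\cdot\frac12\int d\Phi_3\sum_\epsilon
\left|\frac{2m_Z\Delta}{v^2}\sum_{i=1,2}\frac{\epsilon^*\cdot p_i}{(k+p_i)^2-M^2+iM\Gamma_A}\right|^2 . \tag{12}
$$

### B. Backgrounds

The final state $\ell^+\ell^-+$MET, with $\ell=e,\mu$, has backgrounds mainly from $ZZ$ and $WZ$. We take the total background from Table 4 of the CMS search [17], which uses 35.9 fb$^{-1}$ at 13 TeV. Its selection requires a dilepton within 15 GeV of $m_Z$, at most one jet above 30 GeV, no $b$-jet or extra lepton, and a dilepton balanced against the MET.

In the MET bins 125–150, 150–200, 200–250, 250–300 and above 300 GeV, the yields are 155, 145.5, 51.3, 19.7 and 19.4 events. We scale them to 3000 fb$^{-1}$ in Table IV.

## VI. Cut-based analysis

### A. Spectrum of the $Z$ boson

We work with LO kinematics, for which the MET equals $p_T(Z)$. Let $\eta$ be the rapidity of $A$ along its direction of motion in the rest frame of the pair. Then

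$$
\sinh\eta=\frac{Q_0}{2M}\sqrt{\frac{D}{z}},\qquad
z(\eta)=\frac{Q_0^2}{\big[M\cosh\eta+\sqrt{m^2+M^2\sinh^2\eta}\,\big]^2}. \tag{13}
$$

Write the $Z$ energy in this frame as $E=m_Z\cosh y$, and set $E_*=m_Z\cosh y_*$. Since $A$ decays isotropically, $E$ is uniform on an interval of length $2p_*\sinh\eta$. A given $y$ can be reached when $|y-y_*|\le\eta\le y+y_*$. If $w(z)$ is the normalized distribution of $z$, the normalized energy spectrum is therefore

$$
\phi(E)=\frac{M}{p_*Q_0}\int_{z(y+y_*)}^{z(|y-y_*|)}dz\;w(z)\sqrt{\frac{z}{D}} . \tag{14}
$$

*Gluon fusion.* Equation (11) gives $w=z^3\sqrt D/I$, so

$$
\phi_{gg}(E)=\frac{2M}{9p_*Q_0I}\Big[z^{9/2}\Big]_{z(y+y_*)}^{z(|y-y_*|)} . \tag{15}
$$

For BP1 the upper limit is capped at 0.772. The spectrum peaks at $E_*$, because $s$-wave production leaves $A$ nearly at rest.

*Drell-Yan.* This process is $p$-wave. A power-law quark luminosity gives $w\propto z^{\kappa-1}D^{3/2}$. The mass dependence of the cross sections in Ref. [2] corresponds to $\kappa\simeq2$. We choose the softer value $\kappa=5/2$, since the luminosity steepens at larger $Q$. Then

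$$
\phi_{\rm DY}(E)=\frac{M}{p_*Q_0\,\mathcal N}\left[\frac{z^3}{3}-\frac{(1+\rho)z^4}{4}+\frac{\rho z^5}{5}\right]_{z(y+y_*)}^{z(|y-y_*|)},\qquad
\mathcal N=\int_0^1dz\,(zD)^{3/2}. \tag{16}
$$

### B. Event selection

In gluon fusion the $Z$ is isotropic at fixed $E$. For momentum $p=m_Z\sinh y$, the probability that $p_T>x$ is $\sqrt{1-x^2/p^2}$. Since $dE=p\,dy$, the fraction of events passing the cut is

$$
F(x)=\int_{p>x}dy\;\phi(E)\sqrt{p^2-x^2}. \tag{17}
$$

We also use Eq. (17) for Drell-Yan production. This approximation ignores the $\sin^2\theta$ distribution of $A$, which favours transverse emission.

Table III lists $F(x)$ for four benchmarks spanning the mass range. We used the midpoint rule with step 0.1 in $y$ and treated the square-root endpoint separately. The same rule reproduces $F(0)=1$ to better than 1%.

| $x$ (GeV) | 125 | 150 | 200 | 250 | 300 |
|---|---|---|---|---|---|
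| BP1, $gg$ | 0.227 | 0.088 | 0.013 | 0.003 | 0.001 |
| BP1, DY | 0.334 | 0.209 | 0.079 | 0.033 | 0.015 |
| BP3, $gg$ | 0.580 | 0.349 | 0.070 | 0.015 | 0.004 |
| BP3, DY | 0.612 | 0.470 | 0.241 | 0.115 | 0.056 |
| BP5, $gg$ | 0.792 | 0.677 | 0.330 | 0.085 | 0.023 |
| BP5, DY | 0.782 | 0.677 | 0.449 | 0.263 | 0.145 |
| BP7, $gg$ | 0.879 | 0.818 | 0.635 | 0.347 | 0.113 |
| BP7, DY | 0.872 | 0.808 | 0.641 | 0.454 | 0.296 |

**Table III.** Fraction of signal events with $p_T(Z)>x$. The last digit is kept only so that Table IV can be reproduced.

We describe the remaining cuts and the lepton reconstruction by one efficiency $\varepsilon$. **Its value is an assumption.** A rough calibration comes from the $Zh$ signal with invisible $h$ in Ref. [17], which has 158.6 quark-initiated and 42.7 gluon-initiated events. For cross sections of 0.76 and 0.12 pb [14], these are 9% and 14% of all $Z\to\ell\ell$ events, including the loss from the MET threshold. If about one third and two thirds of the respective samples lie above that threshold, then $\varepsilon$ is about 0.2–0.3. We show both ends of this range.

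## VII. Binned analysis

The number of signal events in the bin $(x_i,x_{i+1})$ is

$$
S_i=\mathcal L\,\varepsilon\,\mathrm{BR}(Z\to\ell\ell)\sum_{c=gg,\,\rm DY}\sigma_c\,\big[F_c(x_i)-F_c(x_{i+1})\big], \tag{18}
$$

with $\mathrm{BR}(Z\to\ell\ell)=0.0673$. To match the background we evaluate the signal at 13 TeV. For this purpose we multiply the Drell-Yan rates of Table II by 0.85, an approximate ratio of quark luminosities.

| MET (GeV) | 125–150 | 150–200 | 200–250 | 250–300 | >300 |
|---|---|---|---|---|---|
| Background | 12950 | 12160 | 4290 | 1650 | 1620 |
| BP1 | 494 | 417 | 124 | 46 | 37 |
| BP3 | 389 | 516 | 166 | 60 | 50 |
| BP5 | 109 | 301 | 220 | 79 | 62 |
| BP7 | 30 | 87 | 126 | 104 | 80 |

**Table IV.** Expected events for $\mathcal L=3000$ fb$^{-1}$ and $\varepsilon=0.3$.

We apply the significance measure of Ref. [2] to each bin, so that

$$
\mathcal S^2=\sum_i\frac{S_i^2}{S_i+B_i}.
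$$

The leptonic and fatjet samples are disjoint, so their significances add in quadrature. Table V gives the results.

| | BP1 | BP3 | BP5 | BP7 |
|---|---|---|---|---|
| Di-fatjet analysis [2] | 3.9 | 5.9 | 4.2 | 3.3 |
| Leptonic, Drell-Yan only, $\varepsilon=0.3$ | 4.4 | 2.9 | 1.9 | 1.2 |
| Leptonic, with gluon fusion, $\varepsilon=0.3$ | 6.1 | 6.5 | 5.0 | 3.8 |
| Leptonic, with gluon fusion, $\varepsilon=0.2$ | 4.1 | 4.4 | 3.3 | 2.5 |
| **Combined with [2], $\varepsilon=0.3$** | **7.2** | **8.8** | **6.5** | **5.0** |
| **Combined with [2], $\varepsilon=0.2$** | **5.7** | **7.3** | **5.4** | **4.2** |

**Table V.** Statistical significance with 3000 fb$^{-1}$.

The second and third rows isolate the effect of the new process. It more than doubles the leptonic significance at BP3 and triples it at BP7. For $\varepsilon\gtrsim0.27$, the leptonic channel alone matches or exceeds the multivariate result at all four points. The combination reaches $2\sigma$ at the hardest point, BP7, with 480–690 fb$^{-1}$, compared with 1100 fb$^{-1}$ in Ref. [2].

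The numerical comparison is with Ref. [2]. The NLO fatjet analysis [3] uses neither gluon-fusion $AH$ production nor leptonic $Z$ decays, so the same leptonic significance can be added to it as well.

## VIII. Results and Discussion

The large mass splitting of the hierarchical IDM implies a large coupling of $AH$ to the neutral Goldstone boson. The pair is therefore produced by gluon fusion, although neither scalar couples to quarks. Equation (8) gives this contribution to all orders in QCD at lowest electroweak order. With published Higgs cross sections as input, it increases the $AH$ rate by factors of 1.5–3.1 over the NLO prediction across the benchmark range. This conclusion involves no detector assumptions. Limits and projections that use Drell-Yan production alone thus understate the signal when $m_A\gtrsim250$ GeV.

The significances in Table V are projections and are less secure than the rates. They use LO spectra, a narrow $A$ and an assumed efficiency. As in Ref. [2], they include statistical errors only. The signal is 4–6% of the background in the most sensitive bins, comparable to the fatjet analysis, so a discovery requires background control at about the percent level. A detector simulation based on Eq. (12) is needed to make these figures precise.

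Three further gains have not been counted. Gluon fusion also adds events to the fatjet sample. The signal is larger at 14 TeV. Finally, the $Z$ is purely longitudinal in the rest frame of $A$, so lepton angles can help to separate it from the mostly transverse $ZZ$ background. Without these gains, the estimated combined significance exceeds $5\sigma$ at the evaluated points up to 440 GeV and is $4.2$–$5.0\sigma$ at 550 GeV.
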